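\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbf R}\newcommand{\Q}{\mathbf Q}\newcommand{\N}{\mathbf N}
\newcommand{\PP}{\mathbf P}\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}\newcommand{\cU}{\mathcal U}\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Normal crossing functions]{A short proof of the Fichou--Shiota theorems
on normal crossing functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fichou and Shiota proved that smoothly right equivalent analytic functions with
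only normal crossing singularities are analytically right equivalent. They deduced
that such functions form at most countably many right-left classes on a compact
analytic manifold, and proved the same on an arbitrary Nash manifold. We give short
proofs of both theorems. The first is reduced to approximating one map between
manifolds. For the second, we deform a Nash function to one defined over $\Q$.
\end{abstract}
\maketitle

\section{Introduction}

Desingularization turns an analytic function into one that is locally a monomial
plus a constant. The classification of these normal crossing functions therefore
underlies classification up to blowing-up. Fichou and Shiota \cite{FS1} proved two
theorems about them, which they applied in \cite{FS2}. We reprove both, under their
original numbers, without using any result of \cite{FS1}.

Theorem 3.1 says that a differentiable right equivalence between normal crossing
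functions $f$ and $g$ can be replaced by an analytic, smooth or Nash one, according
to the class of the functions. In \cite{FS1} the analytic case is proved by
approximating stratum by stratum and then integrating analytic vector fields, and
the other two cases need separate arguments. We observe instead that the singular
hypersurface $\{f(p)=g(q)\}$ becomes a manifold $E$ when the ratios of corresponding
branches of $g$ and $f$ are added as coordinates. The given equivalence lifts to a
map into $E$, and every good approximation of this map yields an equivalence. This
one argument covers all three classes.

Theorem 3.2, the main theorem of \cite{FS1}, counts the right-left classes. The
compact analytic case follows from Theorem 3.1 by separability. The hard case is
that of a non-compact Nash manifold. For it, \cite{FS1} proves a Nash isotopy lemma
for normal crossing sets, normalizes the function along its singular fibres, and
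compactifies it on a manifold with corners. We compactify only finitely many
\emph{charts}, independently of each other, and ordinary resolution of singularities
suffices for that. Then we move the transcendental coefficients of the data to
nearby rational numbers. Two elementary lemmas show that this does not change the
class of the function.

Several ingredients come from earlier work. The ratios are the usual coordinates on
Melrose's stretched product \cite{Me}, and $E$ is akin to a piece of Debord's
holonomy groupoid \cite{D}. They also occur, locally, in the proof of Theorem 3.1(2)
in \cite{FS1}. Counting by separability goes back to Cheeger and Kister \cite{CK}.
Generic fibres and models over the real algebraic numbers are the method of Coste
and Shiota \cite{CS1}. Compactification through the theorems of Artin--Mazur and
Hironaka is Shiota's \cite{S}, and is used in \cite{FS1}. Lemma 4.5 adapts the
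classical proof of the homotopy invariance of fibre bundles.

Among related results, Baro, Fernando and Ruiz \cite{BFR} approximate maps between
Nash sets with monomial singularities, at a cost in derivatives that grows with the
dimension. Normal crossings that are not simple cannot always be preserved by a
resolution \cite{K}, although they can be if stacks are allowed \cite{AT,BB,W}.
Working in charts avoids this problem. We know of no proof of the two theorems other
than that of \cite{FS1}.

Section 2 states the general results that we quote. Section 3 proves Theorem 3.1 and
states Theorem 3.2. Section 4 treats the compact analytic case and prepares the Nash
case, which is completed in Section 5.

\subsection{Normal crossing functions}
The letter $\cC$ stands for one of the classes $C^\infty$, $C^\omega$, Nash.
Manifolds are second countable and of pure dimension, and have no boundary unless we
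say so. A Nash manifold is a semialgebraic analytic submanifold of a Euclidean
space, and a Nash map is an analytic map with semialgebraic graph.

\begin{definition}
A function $f$ of class $\cC$ on an $n$-manifold is \emph{normal crossing} if every
point $a$ is the centre of coordinates of class $\cC$ in which $f=f(a)\pm x^\alpha$,
with $\alpha\in\N^n\setminus\{0\}$.
\end{definition}

One may allow a unit in place of the sign, since its absolute value can be absorbed
into a coordinate. The hyperplanes $\{x_i=0\}$ with $\alpha_i>0$ are the
\emph{branches} of the fibre at $a$. A set is \emph{normal crossing} if it is locally
a union of coordinate hyperplanes. Its \emph{strata} are the sets of points lying on
exactly $k$ of these hyperplanes, for $k\ge0$.

Functions $f$ and $g$ are \emph{right equivalent} if $f=g\circ\phi$ for a
diffeomorphism $\phi$. They are \emph{R-L equivalent} if $\tau\circ f=g\circ\phi$,
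where $\tau$ is a diffeomorphism of $\R$.

\subsection{Corners}
As in \cite{FS1}, a manifold with corners $M$ is taken as a closed subset of a
manifold $M'$ of the same dimension, to which $f$ extends, and its interior is a
union of components of the complement of a normal crossing set $D$. The function $f$
is \emph{normal crossing} if, at each point of $M$, the coordinates of
Definition 1.1 can be chosen so that $M=\{x_i\ge0,\ i\in I\}$ for some $I$. Corners
occur only in Theorem 3.1.

\section{Preliminaries}

\subsection{Approximation}
In the Nash class, the maps in the next theorem are semialgebraic and the topology
is defined by semialgebraic bounds.

\begin{theorem}[{\cite{G}, \cite[Ch.~2]{Hir}, \cite[II.1, II.4]{S}}]
For $r=0,1$, a $C^r$ map between manifolds of class $\cC$ can be approximated by maps
of class $\cC$ in the Whitney $C^r$ topology. For $r=1$ the diffeomorphisms form an
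open set, and $\sigma\mapsto\pi\circ\sigma$ is continuous for each map $\pi$ of class
$\cC$.
\end{theorem}

\subsection{Nash sets and sheaves}

\begin{theorem}[\cite{FGR}]
The points at which a Nash subset $X$ of a Nash manifold is normal crossing form a
semialgebraic set. If $X$ is normal crossing everywhere, it is covered by finitely
many Nash charts $x:U\cong\R^n$ in which $X=\{x_1\cdots x_r=0\}$.
\end{theorem}

A normal crossing Nash function $f$ has finitely many critical values. Apply the
theorem to the union $X$ of the corresponding fibres. In each chart $X$ and its
hyperplanes are connected, so
\begin{equation}\label{chart}
f=c+e\,x^\alpha\ \text{ on }U,\qquad e\text{ nowhere zero},\qquad
df\ne0\text{ off }X\cap U=\{x^\alpha=0\}.
\end{equation}

\begin{theorem}[\cite{CS2}]
Let $J$ be a sheaf of ideals of Nash functions on a Nash manifold. Suppose that $J$
is generated by finitely many Nash functions on each member of a finite open
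semialgebraic covering. Then $J$ is generated by finitely many global Nash functions.
\end{theorem}

\subsection{Algebraic models}
Varieties are schemes over $\R$. A divisor is \emph{snc} at a point if it is the zero
set of a monomial in a regular system of parameters there.

\begin{theorem}[Artin--Mazur, {\cite[8.4.4]{BCR}}]
Given finitely many Nash functions on a Nash manifold $U$, one can identify $U$ with
a Zariski dense open semialgebraic subset of $V(\R)$, where $V$ is a smooth
quasi-projective variety, so that the functions extend to regular functions on $V$.
\end{theorem}

\begin{theorem}[Hironaka, Szab\'o \cite{Hi,Sz}; see {\cite[Theorem 3]{K}}]
\textup{(1)} A smooth quasi-projective variety with finitely many regular functions
is the complement of an snc divisor in a smooth projective variety on which the
functions extend to morphisms to $\PP^1$.

\textup{(2)} For a divisor $D$ on a smooth projective variety, there is a birational
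morphism from a smooth projective variety which is an isomorphism over the snc locus
of $D$ and under which the preimage of $D$ is snc.
\end{theorem}

\subsection{Generic families}
A semialgebraic set or map is \emph{rational} if it can be described by polynomials
with rational coefficients. There are only countably many of these. A \emph{family}
over an open set $T\subset\R^d$ is a Nash submersion $\varpi:\cM\to T$, and $\cM(t)$
denotes its fibre over $t$.

\begin{lemma}
Any finite collection of Nash manifolds, open semialgebraic subsets and Nash maps is
the fibre, at a point $t^*\in\R^d$, of a collection of rational families, open
subsets and Nash maps over a neighbourhood of $t^*$. Every first-order statement
about the fibres which has rational coefficients and holds at $t^*$ holds for all $t$
near $t^*$.
\end{lemma}

\begin{proof}
Present each manifold as the image of a Nash retraction $\rho$ of a tubular
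neighbourhood. Replace maps $h$ by $h\circ\rho$ and open subsets by their preimages.
Let $t^*$ be a transcendence basis of the field generated by the coefficients of all
these data. No non-zero rational polynomial vanishes at $t^*$, so a rational
semialgebraic set containing $t^*$ is a neighbourhood of it. With Tarski--Seidenberg,
this gives the last assertion.

By \cite[\S8.10]{BCR}, a Nash map on an open subset of $\R^N$, defined over the real
closure of $\Q(t^*)$, is the fibre at $t^*$ of a rational Nash map on an open subset
of $\R^N\times\R^d$. The identities $\rho_t\circ\rho_t=\rho_t$ persist near $t^*$.
So $(x,t)\mapsto(\rho_t(x),t)$ is a Nash retraction, and its image is the required
family.
\end{proof}

\section{Comparing and counting equivalences}

\subsection{From $C^2$ equivalence to equivalence of class $\cC$}

\begin{theorem}
Let $f:M\to\R$ and $g:N\to\R$ be normal crossing functions of class $\cC$ on
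manifolds, possibly with corners. Suppose that $f=g\circ\phi$ for a $C^2$
diffeomorphism $\phi$, semialgebraic if $\cC$ is the Nash class. Then $f=g\circ\psi$
for a diffeomorphism $\psi$ of class $\cC$.
\end{theorem}

\begin{remark}
This contains the three parts of \cite[Theorem 3.1]{FS1}. There $\phi$ is assumed to
be $C^\infty$ in the analytic case, and $f,g$ are assumed proper in the smooth case.
\end{remark}

\begin{proof}[Proof without corners]
Write $(p,q)$ for points of $M\times N$, and let $\Gamma$ be the graph of $\phi$.

\smallskip\emph{Step 1. Frames.}
A \emph{frame} consists of an open set $O\subset M\times N$, a constant $c$,
exponents $\alpha_1,\dots,\alpha_k>0$ with $k\ge0$, functions $x_1,\dots,x_k,e$ of
$p$, and functions $y_1,\dots,y_k,e'$ of $q$. The functions are of class $\cC$ and
satisfy on $O$:
\begin{itemize}
\item[(F1)] $f=c+e\,x^\alpha$ and $g=c+e'y^\alpha$; the $dx_i$ are independent, and
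so are the $dy_i$; and $ee'$ has no zero if $\alpha\neq0$;
\item[(F2)] $df\ne0$ wherever $x^\alpha\ne0$;
\item[(F3)] on $\Gamma$, the functions $x_i$ and $y_i$ have the same sign
($+$, $-$ or $0$).
\end{itemize}
Every point $(a,\phi(a))$ lies in a frame. Indeed, write $f$ and $g$ in monomial form
at $a$ and $\phi(a)$. The image under $\phi$ of a branch of $f$ lies in the union of
the branches of $g$, so it is tangent to one of them. It meets the others in nowhere
dense subsets, and hence coincides with that one. Number the branches accordingly.
By Hadamard's lemma,
\begin{equation}\label{ratio}
y_i\circ\phi=w_i\,x_i
\end{equation}
with $w_i$ of class $C^1$ and non-zero. Comparing orders along each branch shows that
the exponents of $f$ and $g$ agree. Changing signs of the $y_i$ makes the $w_i$
positive. Conversely, in any frame \eqref{ratio} holds with positive $C^1$ functions
$w_i$.

\smallskip\emph{Step 2. The manifold of a frame.}
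Put
\[
P_O=\{(p,q,u)\in O\times(0,\infty)^k:\ y_i=u_ix_i\ \text{for all }i\},
\qquad H=e'u^\alpha-e,
\]
and let $E_O=\{H=0\}\subset P_O$. On $P_O$ we have $x^\alpha H=g-f$, so $f(p)=g(q)$
on $E_O$.

Solving for the $x_i$ shows that $P_O$ is a manifold and that $P_O\to N$ is a
submersion. At each point of $E_O$, the function $H$ is regular on the fibre of this
submersion. If $x^\alpha=0$, then $x_i=y_i=0$ for some $i$ with $\alpha_i>0$; we can
vary $u_i$ alone, and $\partial H/\partial u_i\neq0$. If $x^\alpha\ne0$, we can vary
$p$ freely, and (F2) applies. Thus $E_O$ is a manifold of class $\cC$, and
$E_O\to N$ is a submersion.

In particular the set $\{y_1\cdots y_k\ne0\}$, on which $(p,q)$ determines $u$, is
dense in $E_O$. By \eqref{ratio}, the formula $\sigma(p)=(p,\phi(p),w(p))$ defines a
$C^1$ map into $E_O$. It is the only continuous lift of $p\mapsto(p,\phi(p))$.

\smallskip\emph{Step 3. Gluing.}
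The following changes of frame do not alter $E_O$, up to isomorphism over $O$.
\begin{itemize}
\item[(a)] Renumber the indices; multiply $x_i$ and $y_i$ by units of the same sign;
change $c$ if $\alpha=0$.
\item[(b)] Omit an index $i$ for which $x_iy_i>0$, absorbing its factors into $e$ and
$e'$. Here $u_i=y_i/x_i$.
\item[(c)] Omit the index $1$ if $x^\alpha=x_1$ and $ee'>0$. Here $H=0$ says that
$u_1=e/e'$, and $y_1=u_1x_1$ becomes $f=g$.
\end{itemize}
Near a point $(a,\phi(a))$ of a frame, use (b) to omit all $i$ with $x_i(a)\ne0$. If
$f$ is regular at $a$ and an index remains, omit it by (c). Now no index is left if
$a$ is regular. If $a$ is critical, the $x_i$ define the branches of $f$ at $a$, and
the $y_i$ define their images. Two frames reduced in this way differ by (a). So any
two manifolds $E_O$ are isomorphic over a neighbourhood of each point of $\Gamma$
common to their frames. By the density in Step 2, such isomorphisms are unique. Hence
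they patch together and satisfy the cocycle condition.

Cover $\Gamma$ by a locally finite family of frames $O_j$, and by open sets $O_j'$
with $\overline{O_j'}\subset O_j$. Let $A_{jl}$ be an open neighbourhood of
$\Gamma\cap O_j\cap O_l$ in $O_j\cap O_l$ over which $E_{O_j}\cong E_{O_l}$. Then
\[
\Omega=\bigcup_jO_j'\ \setminus\ \bigcup_{j,l}
\bigl((\overline{O_j'}\cap\overline{O_l'})\setminus A_{jl}\bigr)
\]
is an open neighbourhood of $\Gamma$. The parts of the $E_{O_j}$ lying over
$O'_j\cap\Omega$ glue to a manifold $E\to\Omega$. It is Hausdorff because $\Omega$
and these parts are. The lifts of Step 2 glue to a $C^1$ map $\sigma:M\to E$.

\smallskip\emph{Step 4. In the Nash class, $E$ embeds as a Nash manifold.}
Let $X$ and $Y=\phi(X)$ be the unions of the singular fibres of $f$ and $g$. We use
the frame $(M\setminus X)\times(N\setminus Y)$, with $k=0$, and the frames obtained
as follows. Take a chart \eqref{chart} for $f$ and one for $g$. Select some of the
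coordinates defining $X$ and $Y$, number them and choose their signs. Let $O$ be the
largest open set on which (F1)--(F3) hold. These frames are semialgebraic and finite
in number, and they cover $\Gamma$ by Step 1.

In each of them $\{x^\alpha=0\}$ is the trace of $X$. So (a) and (b) suffice to
compare two of them at a point of $\Gamma$. Take for $A_{jl}$ the set of points near
which the two frames are so related. It is semialgebraic, because two regular
functions differ by a positive unit exactly when they have the same sign. Choosing
the $O_j'$ semialgebraic, we get a semialgebraic $\Omega$.

The ideal $J=\prod_i(x_i,y_i)$ is unchanged by (a) and (b), so it defines a sheaf on
$\Omega$. By Theorem 2.3 it has global generators $h=(h_0,\dots,h_m)$. On $E_O$ every
element of $J$ is divisible by $\xi=x_1\cdots x_k$, so $h=\xi\tilde h$ there. Locally
on $\Omega$, write
\[
\xi=\langle b_0,h\rangle,\qquad y_i\prod_{l\ne i}x_l=\langle b_i,h\rangle
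\]
with Nash maps $b_0,\dots,b_k$. Pulling back to $E_O$ and dividing by $\xi$ gives
$1=\langle b_0,\tilde h\rangle$ and $u_i=\langle b_i,\tilde h\rangle$. Hence
$[\tilde h]$ is a map to $\PP^m(\R)$. It is independent of the frame, being equal to
$[h]$ on a dense set. The formula
$u_i=\langle b_i,\tilde h\rangle/\langle b_0,\tilde h\rangle$ recovers $u$ from
$(p,q,[\tilde h])$. Thus $E$ embeds in $\Omega\times\PP^m(\R)$ as a Nash submanifold,
and $\sigma$ is semialgebraic.

\smallskip\emph{Step 5. Approximation.}
The projections $\pi:E\to M$ and $\pi':E\to N$ satisfy
\[
f\circ\pi=g\circ\pi',\qquad \pi\circ\sigma=\id,\qquad \pi'\circ\sigma=\phi .
\]
By Theorem 2.1 there is a map $\tilde\sigma:M\to E$ of class $\cC$, so close to
$\sigma$ that $\pi\circ\tilde\sigma$ and $\pi'\circ\tilde\sigma$ are diffeomorphisms.
Take $\psi=(\pi'\circ\tilde\sigma)\circ(\pi\circ\tilde\sigma)^{-1}$.
\end{proof}

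\begin{proof}[Proof with corners]
We take frames in $M'\times N'$ and include the equations of the faces among the
$x_i$ and $y_i$. Precisely, a frame now has a subset $I\subset\{1,\dots,k\}$ such
that $M$ and $N$ are given on $O$ by $x_i\ge0$ and by $y_i\ge0$, for $i\in I$. We
allow $\alpha_i=0$ for $i\in I$. ``Regular'' now means regular on the strata of
$\{\prod_{i\in I}x_i=0\}$, and (F2) is read in this sense.

Step 1 matches faces as well as branches. In Step 2, when $x^\alpha\ne0$, we vary $p$
within its stratum. In Step 3, a reduced frame also retains the faces through $a$. In
Step 4 we add $D$ to $X$, and likewise for $Y$. By the first assertion of
Theorem 2.2, these sets are normal crossing after shrinking $M'$ and $N'$, and we
select the frames from the resulting charts. We obtain a manifold $E$ without
boundary and a $C^1$ map $\sigma:M\to E$ as before. On $E$ we have $p\in M$ if and
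only if $q\in N$, because the $u_i$ are positive.

Extend $\sigma$ to a $C^1$ map from a neighbourhood of $M$ in $M'$ to $E$. For this,
use odd reflections across the faces in charts, a partition of unity, and a tubular
retraction onto $E$. All of these are available semialgebraically. The maps
$\pi\circ\sigma$ and $\pi'\circ\sigma$ are local diffeomorphisms near $M$, and they
map $M$ homeomorphically onto the closed sets $M$ and $N$. Each is therefore
injective near $M$. (Restrict it to a closed neighbourhood of $M$ on which it is
proper and on which only points of $M$ map to the image of $M$. Then delete the
closed set of points that share their image with another point.)

So they are diffeomorphisms onto neighbourhoods of $M$ and $N$. Step 5, applied to
the part of $E$ over these neighbourhoods, gives a diffeomorphism $\psi$ between them
with $f=g\circ\psi$. Its graph lies in the image of $E$, so $\psi(M)=N$.
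\end{proof}

\subsection{The number of classes}

\begin{theorem}
Let $M$ be a compact analytic manifold, or an arbitrary Nash manifold, of positive
dimension. The set of analytic, respectively Nash, R-L equivalence classes of normal
crossing functions on $M$ is empty or countably infinite. It is not empty if $M$ is a
Nash manifold without compact components.
\end{theorem}

\begin{remark}
In \cite{FS1} the last assertion is stated for non-compact $M$ and proved for
connected non-compact $M$. Compact components must indeed be excluded. As noted
there, $S^2$ carries no normal crossing function, and hence neither does
$S^2\sqcup\R^2$.
\end{remark}

We prove the theorem in Section 5. From now on we identify the target $\R$ with
$(-1,1)$ by the Nash diffeomorphism $v\mapsto v/\sqrt{1+v^2}$. A \emph{box} is a
product of bounded open intervals with rational endpoints.

\section{Reductions}

\subsection{The compact analytic case}

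\begin{lemma}
For a finite set $B\subset[-1,1]$ there is a polynomial $\tau$ with $\tau'>0$ on
$[-1,1]$, $\tau(\pm1)=\pm1$ and $\tau(B)\subset\Q$.
\end{lemma}

\begin{proof}
Add a small interpolation polynomial to the identity.
\end{proof}

\begin{proposition}
On a compact analytic manifold $M$, the normal crossing functions form at most
countably many analytic R-L classes.
\end{proposition}

\begin{proof}
By Lemma 4.1, each class contains a function $f$ with rational critical values. Cover
$M$ by the images $U_j$ of finitely many analytic open embeddings
$\kappa_j:Q_j\to M$ of boxes, such that each $f\circ\kappa_j$ has the form
$c\pm x^\alpha$ with $c\in\Q$. At a regular point, use $f$ itself as a coordinate.

There are countably many possible lists $(Q_j,f\circ\kappa_j)_j$. For each list, the
space $\prod_jC^\infty(Q_j,M)$, with $C^\infty$ convergence on compact sets, is
separable and metrizable. Suppose that there are uncountably many classes. Then we
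can find $f$ and a sequence $f^\nu$ with the same list, none equivalent to $f$, such
that $\kappa_j^\nu\to\kappa_j$. The maps $\phi_j^\nu=\kappa_j^\nu\circ\kappa_j^{-1}$
tend to the identity on $U_j$ and satisfy $f^\nu\circ\phi_j^\nu=f$. We patch them.

Call a compact set $K$ \emph{good} if on some neighbourhood $O$ of $K$ there are, for
large $\nu$, smooth maps $\phi^\nu\to\id$ with $f^\nu\circ\phi^\nu=f$. We claim that
if $K$ is good and $L\subset U_j$ is compact, then $K\cup L$ is good.

Take a bump function $\mu$ with compact support in $U_j$, equal to $1$ near $L$. On a
small neighbourhood $O'$ of $K\cap\supp\mu$, the map
$\psi=(\phi_j^\nu)^{-1}\circ\phi^\nu$ is defined for large $\nu$ and tends to the
identity. It preserves $f$, that is, the monomial $x^\alpha$ of the chart $U_j$. As
in \eqref{ratio}, for $\alpha_i>0$ we have $\psi_i=u_ix_i$, where $u_i\to1$ and
$u^\alpha=1$. Put
\[
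\tilde\psi_i=u_i^{\,1-\mu}x_i\quad\text{if }\alpha_i>0,\qquad
\tilde\psi_i=\mu x_i+(1-\mu)\psi_i\quad\text{if }\alpha_i=0 .
\]
Then $\tilde\psi$ also preserves $x^\alpha$ and tends to the identity. The maps
$\phi^\nu$ on $O\setminus\supp\mu$, $\phi_j^\nu\circ\tilde\psi$ on $O'$, and
$\phi_j^\nu$ on the interior of $\{\mu=1\}$ agree on the overlaps. This proves the
claim.

Hence $M$ is good, and $\phi^\nu$ is a diffeomorphism for large $\nu$. By Theorem 3.1,
$f^\nu$ is then analytically equivalent to $f$, a contradiction.
\end{proof}

\subsection{Compactification of a chart}

\begin{lemma}
Let $f:U\to(-1,1)$ be a Nash function which has no critical point or has the form
\eqref{chart}. Let $s:U\to\R^m$ be a bounded Nash map. Then $U$ embeds as a
relatively compact open subset of a Nash manifold $W$ to which $f$ and $s$ extend,
and there is a normal crossing set $\Delta\subset W$ such that:
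\begin{itemize}
\item[(i)] $U$ is a union of components of $W\setminus\Delta$;
\item[(ii)] each $w\in W$ is the centre of Nash coordinates in which $\Delta$ is a
union of coordinate hyperplanes and $f=f(w)\pm x^\alpha$ with $\alpha\neq0$;
\item[(iii)] outside the fibres over finitely many \emph{exceptional} values, $f$ is
regular on the strata of $\Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Theorem 2.4 to $f$, $s$, the functions $e,x_i$ of \eqref{chart} if present, and
the coordinates of a closed embedding of $U$ in a Euclidean space. Because of the
latter, $U$ is closed as well as open in $V(\R)$.

Next delete from $V$ some Zariski closed sets that miss $U$. In the first case,
delete the critical locus of $f$. In the second, delete the zeros of $e$ and of
$dx_1\wedge\dots\wedge dx_n$, and the critical points outside $f^{-1}(c)$. These last
form a closed set because $f$ has finitely many critical values. Now every fibre of
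$f$ in $V$ is snc.

By Theorem 2.5(1), $V=\overline V\setminus\Delta$, where $\overline V$ is smooth and
projective, $\Delta$ is snc, and $f$ and the $s_i$ extend to morphisms to $\PP^1$.
Let $B$ be the finite set of real critical values of $f$ on the strata of
$(\overline V,\Delta)$. The divisor $\Delta\cup f^{-1}(B)$ is snc on $V$ and outside
$f^{-1}(B)$. By Theorem 2.5(2) we make it snc everywhere without changing those two
open sets, and we replace $\Delta$ by its preimage.

Let $W$ be the set of real points of $\overline V$ at which $f$ and $s$ are finite.
It contains the closure of $U$, since $f$ and $s$ are bounded. A regular system of
parameters at a real point is a system of Nash coordinates, so (i)--(iii) hold.
\end{proof}

\subsection{Two triviality lemmas}
Here $T$ is an open ball centred at $0$. A map $G$ defined on a family
$\varpi:\cU\to T$ is \emph{trivial} if there is a semialgebraic $C^2$ diffeomorphism
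$(r,\varpi):\cU\to\cU(0)\times T$ with $G\circ r=G$.

\begin{lemma}
Let $\cW\to T$ be a family, $\cU\subset\cW$ an open semialgebraic set, and $G$ a map
on $\cU$. Let $\kappa_i:Q_i\times T\to\cW$, $1\le i\le l$, be Nash open embeddings
over $T$, where the $Q_i$ are boxes. Suppose that $\kappa_i^{-1}(\cU)$ and
$G\circ\kappa_i$ are independent of $t\in T$, and that
$\cU\subset\bigcup_i\kappa_i(K_i\times T)$ for some compact sets $K_i\subset Q_i$.
Then $G$ is trivial over a smaller ball.
\end{lemma}

\begin{proof}
Choose semialgebraic $C^2$ functions $\mu_i:Q_i\to[0,1]$ with compact support, equal
to $1$ near $K_i$. Define $R_i:\cW\to\cW$ by
\[
R_i(\kappa_i(x,t))=\kappa_i\bigl(x,(1-\mu_i(x))t\bigr),
\]
and as the identity elsewhere. It is $C^2$ because $\kappa_i(\supp\mu_i\times T)$ is
closed. It fixes $\cW(0)$ pointwise and preserves $\cU$, the complement of $\cU$, and
$G$. The same is then true of $r=R_l\circ\dots\circ R_1$.

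Let $K=\bigcup_i\kappa_i(K_i\times0)$. A point near $\kappa_i(K_i\times0)$ is moved
only slightly by $R_{i-1}\circ\dots\circ R_1$, and is then sent into $\cW(0)$ by
$R_i$. So $r$ maps a neighbourhood of $K$ into $\cW(0)$. Along the compact set $K$,
the map $(r,\varpi)$ is injective and has invertible differential. It is therefore a
diffeomorphism from a neighbourhood of $K$ onto a neighbourhood of $K\times0$ in
$\cW(0)\times T$. After shrinking $T$, the first neighbourhood contains $\cU$ and the
second contains $\cU(0)\times T$. Since $r^{-1}(\cU)=\cU$, these two sets correspond.
\end{proof}

\begin{lemma}
Let $G=(f,\lambda_0,\dots,\lambda_m)$ be a semialgebraic $C^2$ map on a family
$\cM\to T$, with $0\le\lambda_j\le1$ and $\max_j\lambda_j=1$ everywhere. Suppose
that, for each $j$, the map $G$ is trivial on an open semialgebraic set
$\cU_j\supset\supp\lambda_j$. Then for every $t\in T$ there is a semialgebraic $C^2$
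diffeomorphism $\cM(t)\to\cM(0)$ preserving $f$.
\end{lemma}

\begin{proof}
For $0\le j\le m+1$ put
\[
\theta_j=\prod_{i<j}(1-\lambda_i),\qquad
Z_j=\{z\in\cM:\ \varpi(z)=\theta_j(z)\,t\}.
\]
Then $Z_0=\cM(t)$ and $Z_{m+1}=\cM(0)$. Outside $\supp\lambda_j$ the sets $Z_j$ and
$Z_{j+1}$ coincide. In $\cU_j\cong\cU_j(0)\times T$, the functions $\theta_j$ and
$\theta_{j+1}$ do not depend on the second factor. So there $Z_j$ and $Z_{j+1}$ are
the graphs of two $C^2$ maps $\cU_j(0)\to T$, which agree where $\lambda_j=0$. By
induction all the $Z_j$ are $C^2$ manifolds. Passing from one graph to the other, and
fixing the points outside $\cU_j$, is a semialgebraic $C^2$ diffeomorphism
$Z_j\to Z_{j+1}$ preserving $G$. Compose these.
\end{proof}

\section{Proof of Theorem 3.2}

\subsection{A rational model}

\begin{proposition}
Let $f:M\to(-1,1)$ be a normal crossing Nash function. There is a Nash diffeomorphism
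$\tau$ of $(-1,1)$ such that $\tau\circ f$ is semialgebraically $C^2$ right
equivalent to a rational Nash function on a rational Nash manifold.
\end{proposition}

\begin{proof}
\emph{Step 1. Compactifying the members of a covering.}
Let $B$ be the set of critical values of $f$. Put $U_0=U_1=M\setminus f^{-1}(B)$, and
let $U_2,\dots,U_m$ be the charts \eqref{chart}. There is a bounded Nash map
$s=(s_1,\dots,s_m)$ on $M$ such that
\begin{equation}\label{cover}
s_j<0\ \text{ outside }U_j\quad(1\le j\le m),\qquad \max_js_j>1\ \text{ on }M,
\end{equation}
and such that this survives small translations of $s$. Indeed, put
$d_j=\min(1,\dist(\cdot,M\setminus U_j))$ and approximate $4d_j/\max_id_i-2$ to
within $1/2$.

Apply Lemma 4.3 to $f$ and $s$ on each of $U_0,\dots,U_m$, obtaining
$(W_j,\Delta_j)$. Replace $f$ by $\tau\circ f$, with $\tau$ from Lemma 4.1, and
shrink each $W_j$ around $\overline{U_j}$. We may then assume that the elements of
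$B$, and all the exceptional values taken on the compact sets $\overline{U_j}$, are
rational.

By Sard's theorem, a small translation of $s$ achieves the following. For each $j$
and each $I\subset\{1,\dots,m\}$, the origin is a regular value of $(s_i)_{i\in I}$
on every stratum of the normal crossing set $\Delta_j\cup f^{-1}(B)$ in $W_j$.

\smallskip\emph{Step 2. Cut-off functions that are rational in charts.}
Let $w\in\overline{U_j}\cap f^{-1}(B)$, and take coordinates at $w$ as in
Lemma 4.3(ii). By the choice of $s$, the $s_i$ that vanish at $w$ can replace some of
the coordinates that occur neither in $x^\alpha$ nor in the equation of $\Delta_j$.
On a small box, each $s_i$ is then either a coordinate or bounded away from zero.
Finitely many such boxes cover $\overline{U_j}\cap f^{-1}(B)$, for each $j$.

Choose a rational $\varepsilon\in(0,1)$ so small that, for every $j$, these boxes
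cover $\overline{U_j}\cap\{\dist(f,B)\le\varepsilon\}$, and on each box the $s_i$
that are not coordinates satisfy $|s_i|>\varepsilon$. Choose rational $C^2$ functions
$\chi,\eta_1,\eta_2:\R\to[0,1]$ such that:
\begin{itemize}
\item $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[\varepsilon,\infty)$;
\item $\eta_1=1$ near $B$, $\eta_2=1$ on $\supp\eta_1$, and $\eta_2$ is supported
within distance $\varepsilon$ of $B$.
\end{itemize}
Put
\begin{equation}\label{weights}
\lambda_0=1-\eta_1(f),\qquad \lambda_i=\eta_2(f)\,\chi(s_i)\quad(1\le i\le m),
\qquad G=(f,\lambda_0,\dots,\lambda_m).
\end{equation}
By \eqref{cover}, on $M$ we have $\max_j\lambda_j=1$ and $\supp\lambda_j\subset U_j$.

We claim that each $\overline{U_j}$ is covered by the images of finitely many Nash
open embeddings $\kappa:Q\to W_j$ of boxes for which
\begin{equation}\label{rat}
\kappa^{-1}(U_j)\ \text{ and }\ G\circ\kappa\ \text{ are rational.}
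\end{equation}
On the boxes already chosen, $f=c\pm x^\alpha$ with $c\in\Q$, and each $\chi(s_i)$ is
$0$, $1$, or $\chi$ of a coordinate. Near any remaining point $w\in\overline{U_j}$ we
have $G=(f,1,0,\dots,0)$. If $f(w)$ is exceptional, and hence rational, use the
coordinates of Lemma 4.3(ii). Otherwise, by (iii), use $f$ itself as a coordinate,
together with coordinates defining $\Delta_j$. In every case $\kappa^{-1}(U_j)$ is a
union of components of the complement of some coordinate hyperplanes in $Q$, by (i).
This proves the claim. Choose also rational compact sets $K\subset Q$ whose images
still cover $\overline{U_j}$.

\smallskip\emph{Step 3. Moving the coefficients.}
Apply Lemma 2.6 to $M$, $f$, $s$, the sets $U_j$, the embeddings $U_j\to W_j$, and
the maps $\kappa$ on their fixed boxes. We obtain rational families $\cM$, $\cU_j$,
$\cW_j$, functions $f$ and $s$ on $\cM$, and maps $\kappa:Q\times T\to\cW_j$, over a
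neighbourhood $T$ of a point $t^*$. Define $G$ on $\cM$ by \eqref{weights}.

The following statements about the fibre over $t$ hold at $t^*$. They are first-order
with rational coefficients, the last one because of \eqref{rat}.
\begin{itemize}
\item The maps $\cU_j(t)\to\cW_j(t)$ and $\kappa(\cdot,t)$ are injective local
diffeomorphisms.
\item Condition \eqref{cover} holds, and $\cU_0(t)=\{f\notin B\}$.
\item The sets $\kappa(K\times t)$ cover $\cU_j(t)$.
\item The preimage of $\cU_j(t)$ under $\kappa(\cdot,t)$, and the map
$G\circ\kappa(\cdot,t)$ on it, are those of \eqref{rat}.
\end{itemize}
So they hold on a ball $T$ centred at $t^*$. By Lemma 4.4, $G$ is trivial on each
$\cU_j$ after shrinking $T$. By Lemma 4.5, the function $f$ on $M=\cM(t^*)$ is
semialgebraically $C^2$ right equivalent to $f|_{\cM(t)}$ for every $t\in T$. Take
$t\in T\cap\Q^d$.
\end{proof}

\subsection{End of the proof}
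\emph{There are at most countably many classes.} In the compact analytic case this is
Proposition 4.2. In the Nash case, Proposition 5.1 assigns to each function one of
countably many rational models. If $f$ and $f'$ have the same model, then
$\tau\circ f$ and $\tau'\circ f'$ are semialgebraically $C^2$ right equivalent. By
Theorem 3.1 they are Nash right equivalent, so $f$ and $f'$ lie in the same class.

\smallskip
\emph{If there is one class, there are infinitely many.} The largest order of
vanishing of $f-f(a)$ at $a$, for $a\in M$, is an R-L invariant. It is finite, by
compactness or by \eqref{chart}. If $f$ is normal crossing and $c\in f(M)$, then
$(f-c)^l$ is normal crossing for every $l\ge1$, and its invariant is at least $l$.

\smallskip
\emph{A Nash manifold without compact components carries a normal crossing function.}
We may assume that $M$ is connected. By \cite[VI.2.1]{S}, it is Nash diffeomorphic to
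the interior of a compact Nash manifold $\overline M$ with non-empty boundary. Take a
Morse function on the double of $\overline M$. By a diffeomorphism of the double,
move its finitely many critical points out of $\overline M$. A polynomial that is
$C^1$ close to the resulting function on $\overline M$ has no critical point there.
Its restriction to $M$ is a normal crossing Nash function. \qed

\begin{thebibliography}{BCR}
\bibitem[AT]{AT} D. Abramovich and M. Temkin, \emph{Partial desingularization up to
normal-crossings in characteristic 0 and 2}, arXiv:2602.15612.
\bibitem[BB]{BB} A. Belotto da Silva and E. Bierstone, \emph{Group-circulant
singularities and partial desingularization preserving normal crossings},
arXiv:2602.09114.
\bibitem[BCR]{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic
geometry}, Springer, 1998.
\bibitem[BFR]{BFR} E. Baro, J. F. Fernando and J. M. Ruiz, \emph{Approximation on
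Nash sets with monomial singularities}, arXiv:1307.0724.
\bibitem[CK]{CK} J. Cheeger and J. M. Kister, \emph{Counting topological manifolds},
Topology 9 (1970), 149--151.
\bibitem[CS1]{CS1} M. Coste and M. Shiota, \emph{Nash triviality in families of Nash
manifolds}, Invent. Math. 108 (1992), 349--368.
\bibitem[CS2]{CS2} M. Coste and M. Shiota, \emph{Nash functions on noncompact Nash
manifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) 33 (2000), 139--149.
\bibitem[D]{D} C. Debord, \emph{Holonomy groupoids of singular foliations},
J. Differential Geom. 58 (2001), 467--500.
\bibitem[FGR]{FGR} J. F. Fernando, J. M. Gamboa and J. M. Ruiz, \emph{Finiteness
problems on Nash manifolds and Nash sets}, J. Eur. Math. Soc. 16 (2014), 537--570.
\bibitem[FS1]{FS1} G. Fichou and M. Shiota, \emph{Analytic equivalence of normal
crossing functions on a real analytic manifold}, arXiv:0811.4569.
\bibitem[FS2]{FS2} G. Fichou and M. Shiota, \emph{On almost Blow-analytic
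equivalence}, arXiv:0812.2335.
\bibitem[G]{G} H. Grauert, \emph{On Levi's problem and the imbedding of real-analytic
manifolds}, Ann. of Math. 68 (1958), 460--472.
\bibitem[Hi]{Hi} H. Hironaka, \emph{Resolution of singularities of an algebraic
variety over a field of characteristic zero I, II}, Ann. of Math. 79 (1964),
109--326.
\bibitem[Hir]{Hir} M. W. Hirsch, \emph{Differential topology}, Springer, 1976.
\bibitem[K]{K} J. Koll\'ar, \emph{Semi log resolutions}, arXiv:0812.3592.
\bibitem[Me]{Me} R. B. Melrose, \emph{The Atiyah--Patodi--Singer index theorem},
A K Peters, 1993.
\bibitem[S]{S} M. Shiota, \emph{Nash manifolds}, Lecture Notes in Math. 1269,
Springer, 1987.
\bibitem[Sz]{Sz} E. Szab\'o, \emph{Divisorial log terminal singularities},
J. Math. Sci. Univ. Tokyo 1 (1994), 631--639.
\bibitem[W]{W} J. W{\l}odarczyk, \emph{Resolution except for the normal-crossing
locus and Galois actions}, arXiv:2602.14266.
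\end{thebibliography}

\end{document}
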